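\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A Short Proof of the Average Degree Partition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Wang and Wu that, for positive reals $s$ and $t$, average degree at least $s+t+2$ suffices to split a graph into two induced subgraphs of average degrees at least $s$ and at least $t$. The proof rests on one counting identity. It also shows that a single ordering of the vertices supplies such a partition for all admissible $s$ and $t$.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite simple graph with at least one vertex.
Given $A\subseteq V$, we write $\|A\|$ for the number of edges with both ends in $A$, and we abbreviate $A\setminus\{v\}$ to $A-v$.
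The set of edges between disjoint sets $A$ and $B$ is $E(A,B)$.
A partition $(A,B)$ of $V$ is \emph{non-trivial} if neither part is empty.

Several degree parameters of a graph can be divided between the two parts of a vertex partition.
Let $s$ and $t$ be non-negative integers.
Lov\'{a}sz \cite{Lo66} proved that a graph of maximum degree at most $s+t+1$ splits into parts of maximum degrees at most $s$ and at most $t$.
Stiebitz \cite{St96} proved that a graph of minimum degree at least $s+t+1$ splits into non-empty parts of minimum degrees at least $s$ and at least $t$.
Recently, Grzesik, Kopfov\'{a}, Kucheriya, Li and Prorok \cite{GKKLP26} obtained a theorem of this kind for upper bounds on the maximum average degree.
For lower bounds on the average degree, the following statement was conjectured by Cs\'{o}ka, Lo, Norin, Wu and Yepremyan \cite{CLNWY17} and proved by Wang and Wu \cite{WW24}. Our purpose is to give it a short proof.

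\begin{thm}[Wang and Wu \cite{WW24}]
\label{main}
If $s,t$ are positive reals and $\|V\|\ge (s+t+1)|V|$, then $V$ has a non-trivial partition $(A,B)$ with
\begin{enumerate}
\item[(i)] $\|A\|\ge s|A|$;
\item[(ii)] $\|B\|\ge t|B|$.
\end{enumerate}
\end{thm}

The form stated in the abstract is obtained by applying Theorem \ref{main} to $s/2$ and $t/2$.
As shown in \cite{WW24}, the coefficient $s+t+1$ cannot be lowered for integers $s$ and $t$, the example being a clique of order $s+t+1$ joined to a large independent set.
The same paper uses the theorem to settle a conjecture of Qian on the extremal function of disconnected minors.

The only previous proof of Theorem \ref{main} that we know of is the original one, which refines the method of \cite{CLNWY17}.
After treating $\min\{s,t\}\le 1/2$ separately, it takes a minimal counterexample to a stronger statement.
A fractional partition is then modified until its non-integral vertices form a clique, and a second pair of objective functions reduces this clique to at most one vertex.
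That vertex is rounded by a case analysis.

Our proof is self-contained and uses no fractional relaxation and no case analysis.
Starting with $A=V$ and $B=\emptyset$, we move vertices from $A$ to $B$ one at a time.
A counting identity (Lemma \ref{identity}) shows that this can be done while keeping a certain potential non-negative, and we stop just before (i) first fails.
The general strategy is familiar: peeling off vertices is a standard way to find one dense subgraph \cite{AITT00,Ch00}, and making each step at least as good as the average step is the method of conditional expectations \cite{AS16}.
The ratio $\|A\|/(|A|-1)$ used below is also the measure of density in \cite{CLNWY17}.
The new ingredient is the potential, which controls the remaining vertices and the removed vertices together.

\section{An ordered version of Theorem \ref{main}}

We prove the following statement, in which $s$ and $t$ do not appear.

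\begin{thm}
\label{order}
Let $n=|V|$. The vertices of $G$ have an ordering $v_1,\dots,v_n$ such that the sets $A_k=\{v_1,\dots,v_k\}$ and $B_k=V\setminus A_k$ satisfy
\begin{equation}
\label{cut}
\frac{\|A_k\|}{k-1}+\frac{\|B_k\|}{n-k}\ \ge\ \frac{\|V\|}{n}
\qquad\text{for all } 2\le k\le n-1 .
\end{equation}
\end{thm}

In a complete graph, \eqref{cut} is an equality for every $k$.
Theorem \ref{main} follows by cutting the ordering at the first place where (i) holds.

\begin{proof}[Proof of Theorem \ref{main}]
Take the ordering from Theorem \ref{order}, and let $k\ge1$ be least such that $\|A_k\|\ge sk$.
Such a $k$ exists since $\|V\|\ge sn$, and $k\ge 2$ since $s>0$.
The vertex $v_k$ has at most $k-1$ neighbors in $A_{k-1}$, so the minimality of $k$ gives
\[
\|A_k\|\le \|A_{k-1}\|+(k-1)<(s+1)(k-1).
\]
As $\|V\|\ge(s+1)n$, this forces $k<n$. Now \eqref{cut} yields
\[
\frac{\|B_k\|}{n-k}>(s+t+1)-(s+1)=t,
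\]
so $(A_k,B_k)$ is a non-trivial partition satisfying (i) and (ii).
\end{proof}

Although it is not needed for Theorem \ref{main}, we record that the same ordering gives \cite[Theorem 7]{CLNWY17}, with a partition in place of the two disjoint subgraphs found there.

\begin{cor}
If $s,t\ge1$ are reals and $\|V\|>(s+t+1)(|V|-1)$, then $V$ has a non-trivial partition $(A,B)$ with $\|A\|>s(|A|-1)$ and $\|B\|>t(|B|-1)$.
\end{cor}

\begin{proof}
Let $k\ge 1$ be least such that $\|A_k\|>s(k-1)$.
Then $k\ge2$ and $\|A_k\|\le s(k-2)+(k-1)=(s+1)(k-1)-s$, so $k<n$. By \eqref{cut},
\[
\frac{\|B_k\|}{n-k}>t-\frac{s+t+1}{n}+\frac{s}{k-1}>t-\frac{t}{n-k}.
\]
The last step uses the Cauchy--Schwarz inequality, which gives
$\frac{s}{k-1}+\frac{t}{n-k}\ge\frac{(\sqrt s+\sqrt t)^2}{n-1}>\frac{s+t+1}{n}$.
Hence $(A_k,B_k)$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{order}}

Put $\rho=\|V\|/n$. For $A\subseteq V$ with complement $B=V\setminus A$, define
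\[
h(A):=\|B\|-\rho|B|
\qquad\text{and}\qquad
\Phi(A):=|B|\cdot\|A\|+(|A|-1)\,h(A).
\]
The inequality $\Phi(A_k)\ge0$ is just \eqref{cut} multiplied by $(k-1)(n-k)$.

\begin{lem}
\label{identity}
If $A\subseteq V$ and $|A|=k\ge2$, then
\[
\sum_{v\in A}\Phi(A-v)=(k-2)\,\Phi(A).
\]
\end{lem}

\begin{proof}
Let $B=V\setminus A$. An edge inside $A$ lies inside $A-v$ for exactly $k-2$ vertices $v\in A$, so
\begin{equation}
\label{first}
\sum_{v\in A}\|A-v\|=(k-2)\|A\|.
\end{equation}
Moving $v$ from $A$ to $B$ gives $h(A-v)=h(A)+|E(\{v\},B)|-\rho$.
Counting all edges of $G$ gives $\|A\|+|E(A,B)|+\|B\|=\rho k+\rho|B|$, that is, $|E(A,B)|-\rho k=-h(A)-\|A\|$. Therefore
\begin{equation}
\label{second}
\sum_{v\in A}h(A-v)=k\,h(A)+|E(A,B)|-\rho k=(k-1)\,h(A)-\|A\|.
\end{equation}
Since $\Phi(A-v)=(|B|+1)\|A-v\|+(k-2)\,h(A-v)$, equations \eqref{first} and \eqref{second} imply
\begin{align*}
\sum_{v\in A}\Phi(A-v)
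&=(k-2)\Bigl((|B|+1)\|A\|+(k-1)\,h(A)-\|A\|\Bigr)\\
&=(k-2)\,\Phi(A).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
We choose the vertices from last to first. Set $A_n=V$, so that $\Phi(A_n)=0$.
Suppose that $k\ge2$ and that $A_k$ is a set of $k$ vertices with $\Phi(A_k)\ge0$.
By Lemma \ref{identity}, some $v_k\in A_k$ satisfies $\Phi(A_k-v_k)\ge0$, and we set $A_{k-1}=A_k-v_k$.
Finally, let $v_1$ be the vertex of $A_1$.
Then $\Phi(A_k)\ge0$ for every $k$, and for $2\le k\le n-1$ division by $(k-1)(n-k)$ gives \eqref{cut}.
\end{proof}

\end{document}
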